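# Classification of the $D^2_{n+1}$ reflection matrices with one $U(1)$ or $Z_2$ symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the reflection equation of the $D^2_{n+1}$ vertex models for every $n$, assuming only that the boundary conserves the sum of the $n$ $U(1)$ charges. The invertible solutions form two explicit series. The first has $p+1$ free parameters for each $0\le p\le n/2$, and $p=0$ gives the families of Martins and Guan. The second consists of the matrices conjectured by Nepomechie and Pimenta and of their triangular deformations. We then weaken the symmetry to any one of three $Z_2$ groups. In that case we find the spectral dependence of every solution, reduce the reflection equation to algebraic conditions, and obtain explicit families that violate charge conservation.

## 1 Introduction

A solvable vertex model stays solvable on a strip when its boundary weights are compatible with the bulk $R$-matrix. In Sklyanin's formulation [1], with multiplicative spectral parameters, the condition is the reflection equation
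$$R_{12}(x/y)K_1(x)R_{21}(xy)K_2(y)=K_2(y)R_{12}(xy)K_1(x)R_{21}(x/y).\tag{1}$$
For the models considered here the matrix at the other end follows by crossing [2], so listing the integrable boundaries amounts to solving (1).

Jimbo's $D^2_{n+1}$ model [3] has $2n+2$ states per bond and $n$ conserved charges. Martins and Guan [4] found the first solutions preserving all the charges: a diagonal one, two one-parameter families, and an isolated matrix for $D^2_3$. Lima-Santos and collaborators added further solutions, among them one with no vanishing entry [5]. Quantum group invariant chains were studied in [6]. Nepomechie and Pimenta [7] then proposed more charge-preserving matrices, checked them up to $n=10$, and conjectured that they solve (1) for all $n$. The spectra of these chains are investigated in [8]. On the algebraic side, coideal subalgebras give explicit $K$-matrices for the untwisted classical series [9], as well as a general existence theorem [10].

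None of these works proves that a list of $D^2_{n+1}$ solutions is complete, even within the ansatz of [4]. Among Jimbo's series, we know of such a proof for all ranks only for $A^1_n$ [11]. Here we give a complete and explicit classification under a much weaker assumption than that of [4], namely that the total charge is conserved. It yields infinite series of solutions which, as far as we know, are new, and it proves the conjecture just mentioned. We also characterize all solutions that keep one of three $Z_2$ symmetries. We rely on Grimm's description of the $R$-matrix by the dilute Birman–Wenzl–Murakami (BWM) algebra [12] and on Mudrov's list of constant $gl(n)$ reflection matrices [13].

Throughout, $q$ is not a root of unity. A *solution* is a matrix satisfying (1) that is meromorphic in $\ln x$ and has $\det K\not\equiv0$. Solutions differing by a scalar function are identified. Regularity at $x=1$ is not assumed.

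Section 2 derives the list of $U(1)$ invariant solutions. Section 3 proves that every member of the list solves (1) and discusses quantum group symmetry. Section 4 treats the $Z_2$ invariant solutions, and section 5 contains our conclusions. Appendix A collects properties of the $R$-matrix, and Appendix B proves some relations between constant matrices.

## 2 The $U(1)$ invariant $K$-matrices

We use the abbreviations
$$[x]=x-x^{-1},\qquad \xi=q^n,\qquad w(x)=[q]/[x],\qquad \varphi(x)=[x^2].\tag{2}$$
The space of states is $W\oplus\mathbb Cv_*$. The basis vectors $v_a$ of $W$ carry the ordered labels $1<\dots<n<0<n'<\dots<1'$, with $0'=0$ and $a''=a$. The neutral vectors $v_0$ and $v_*$ are the even and odd combinations of Jimbo's two central states, and they span a plane $N$. The $v_i$ span $W_+$ and the $v_{i'}$ span $W_-$, where $1\le i\le n$.

The charges are $H_i=E_{ii}-E_{i'i'}$, and the total charge is $S=\sum_iH_i$. We denote by $C$ and $C'$ the maps that reverse the sign of $v_*$ and of $v_0$, respectively.

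Put $\rho_i=-\rho_{i'}=i-n-\frac12$, $\rho_0=0$ and $U=\sum_aq^{\rho_a}v_{a'}\otimes v_a\in W\otimes W$. Define $T$ on $W\otimes W$ by
$$T(v_a\otimes v_b)=q^{\delta_{ab'}-\delta_{ab}}v_b\otimes v_a-[q]\,\theta(a<b)\,v_a\otimes v_b+[q]\,\delta_{ab'}\sum_{c>a}q^{\rho_c-\rho_a}v_{c'}\otimes v_c,\tag{3}$$
where $\theta$ is 1 if its argument is true and 0 otherwise. For $M\in{\rm End}\,W$ we define a number $\tau(M)=U^tM_1U=\sum_aq^{-2\rho_a}M_{aa}$, and a matrix $\mathcal TM$ by $(\mathcal TM)_1U=TM_1U$.

Let $P$ be the permutation operator. As shown in Appendix A, the matrix $\check R=PR$ acts on $(W\otimes v_*)\oplus(v_*\otimes W)$ as
$$\check R(x)=\begin{pmatrix}-w(x)&1\\1&-w(x)\end{pmatrix},\tag{4}$$
and on $(W\otimes W)\oplus\mathbb C\,v_*\otimes v_*$ as
$$\check R(x)=\begin{pmatrix}\check R_W(x)&-w(\xi/x)U\\-w(\xi/x)U^t&\sigma(x)\end{pmatrix},\qquad
\begin{aligned}\check R_W(x)&=T-\tfrac1xw(x)-\tfrac\xi xw(\xi/x)\,UU^t,\\ \sigma(x)&=1-\tfrac1xw(x)-\tfrac\xi xw(\xi/x).\end{aligned}\tag{5}$$
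Equation (1) states the vanishing of
$$\Delta(x,y)=\check R(x/y)K_1(x)\check R(xy)K_1(y)-K_1(y)\check R(xy)K_1(x)\check R(x/y).\tag{6}$$

A function without argument is evaluated at $x$, and one with a tilde at $y$. Many components of (6) involve the same bracket. For functions $f,g$ whose values all commute, it is
$$\langle f,g\rangle=[xy](f\tilde g-\tilde fg)+[x/y](g\tilde g-f\tilde f)=\varphi\tilde\varphi\,(\tilde FG-F\tilde G),\qquad F=\frac{xf-g/x}{\varphi},\quad G=\frac{f/x-xg}{\varphi}.\tag{7}$$

We start from the ansatz $K=K^c\oplus K^0$, with $K^c$ acting on $W_+\oplus W_-$ and $K^0$ on $N$. This is the general matrix commuting with $CC'$, and it includes every matrix commuting with $S$.

The states with exactly one neutral factor form an invariant sector. It consists of two copies of $(W_+\oplus W_-)\otimes N$, according to whether the charged factor comes first or second. There
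$$\check R(x)=\begin{pmatrix}-w(x)D(x)&1\\1&-w(x)D(1/x)\end{pmatrix},\qquad K_1=\begin{pmatrix}K^c&0\\0&K^0\end{pmatrix},\qquad D(x)=x^{S\otimes E_{00}}.\tag{8}$$
Multiplying out gives
$$\begin{aligned}
\Delta_{11}&\propto D(x/y)K^cD(xy)\tilde K^c-\tilde K^cD(xy)K^cD(x/y),\\
\Delta_{22}&\propto D(y/x)K^0D(xy)^{-1}\tilde K^0-\tilde K^0D(xy)^{-1}K^0D(y/x),\\
\Delta_{12}&=w(x/y)\big(\tilde K^cK^0D(y/x)-D(x/y)K^c\tilde K^0\big)+w(xy)\big(\tilde K^cD(xy)K^c-K^0D(xy)^{-1}\tilde K^0\big).
\end{aligned}\tag{9}$$
We also need the entry of $\Delta$ from $v_*\otimes v_0$ to $v_0\otimes v_*$. The off-diagonal elements of $K^0$ cancel in it, and it equals
$$-\frac{[q]}{[xy][x/y]}\langle K_{00},K_{**}\rangle.\tag{10}$$

We first determine the neutral block. The equation $\Delta_{22}=0$ says that each of the matrices $b^\pm={\rm diag}(x^{\mp1},1)\,K^0\,{\rm diag}(x^{\mp1},1)$ commutes with itself at different arguments. Commuting $2\times2$ matrices have proportional traceless parts. So, if $K^0$ is not diagonal, the four functions
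$$K_{0*},\qquad K_{*0},\qquad xK_{00}-K_{**}/x,\qquad K_{00}/x-xK_{**}$$
are constant multiples of a single function. If $K^0$ is diagonal, the same follows from (10) and (7). We normalize that function to $\varphi$ and obtain
$$K^0=\begin{pmatrix}k&\beta\varphi\\ \gamma\varphi&\kappa\end{pmatrix},\qquad k=\nu x-\mu/x,\qquad\kappa=\nu/x-\mu x,\tag{11}$$
with constants $\nu,\mu,\beta,\gamma$ not all zero. This is the familiar six-vertex $K$-matrix [14,15].

The next constraint comes from the pole of $\check R$ at $\xi$. Its residue is proportional to $\Omega\Omega^t$, where $\Omega=U+v_*\otimes v_*$. Write $\bar x=\xi/x$ and $z=x/\bar x$, and let a bar denote evaluation at $\bar x$. The residue of (6) at $y=\bar x$ gives
$$\check R(z)K_1\Omega\;\Omega^t\bar K_1=\bar K_1\Omega\;\Omega^tK_1\check R(z).$$
Both sides have rank one, so there is a scalar function $\chi$ with
$$\check R(z)K_1\Omega=\chi\,\bar K_1\Omega,\qquad \Omega^tK_1\check R(z)=\chi\,\Omega^t\bar K_1.\tag{12}$$
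These are boundary crossing relations in the sense of [15]. Define $h(x)$ by $\chi=(h-w(z))\varphi/\bar\varphi$. The components of the first relation along $v_0\otimes v_*$ and $v_*\otimes v_0$ read
$$\gamma=h\beta,\qquad\beta=h\gamma.\tag{13}$$

Thus $\beta$ and $\gamma$ vanish together. If they do not vanish, *$S$ is automatically conserved*. To see this, let $M$ be the block of $K^c$ mapping $W_\mp$ to $W_\pm$. The two elements of $\Delta_{12}$ that are off-diagonal in $N$ give $\tilde M\varphi=(x/y)^{\pm1}M\tilde\varphi$ and $M\tilde\varphi=(x/y)^{\pm1}\tilde M\varphi$. Hence $M=0$.

For the rest of this section $K$ commutes with $S$. We write its blocks on $W_\pm$ as $K^\pm=k+\varphi L_\pm$, with $L_+=X(x)/x$ and $L_-=xZ(x)$. The equations $\Delta_{11}=\Delta_{12}=0$ become
$$K^\pm\tilde K^\pm=\tilde K^\pm K^\pm,\qquad\langle K^\pm,b^\pm\rangle=0.\tag{14}$$
We have $b^+=\kappa+\varphi b/x$, where $b=\left(\begin{smallmatrix}\mu&\beta\\ \gamma&0\end{smallmatrix}\right)$ satisfies $b^2=\mu b+\beta\gamma$. For the upper sign, (7) therefore has $F=\nu+X-b/x^2$ and $G=\mu-b+X/x^2$. The bracket vanishes exactly when
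$$(X-\tilde X)\Big(\mu-b+\frac b{x^2y^2}\Big)+\frac{(\nu+X)\tilde X-\beta\gamma}{y^2}-\frac{(\nu+\tilde X)X-\beta\gamma}{x^2}=0.\tag{15}$$
The lower sign gives the same equation with $X\to Z$, $\nu\leftrightarrow\mu$ and $(x,y)\to(1/x,1/y)$.

The matrices $X$ and $b$ act on different tensor factors. If $b$ is not scalar, its coefficient in (15) must vanish separately. So $X$ is constant if $(\mu,\beta,\gamma)\ne0$, and $Z$ is constant if $(\nu,\beta,\gamma)\neq0$. For constant $X$ and $Z$, equations (14) are equivalent to
$$X^2+\nu X=\beta\gamma\ \text{ on }W_+,\qquad Z^2+\mu Z=\beta\gamma\ \text{ on }W_-.\tag{16}$$

Appendix A shows that the remaining components of the first relation (12) are equivalent to
$$[q]\,\tau(L_+)=h\mu\bar x-\nu\xi^2/x,\qquad[q]\,\tau(L_-)=\mu x/\xi^2-h\nu/\bar x,\tag{17}$$
$$\mathcal TL_-=h\bar L_+-w(z)(\bar L_+-zL_+),\qquad\mathcal T^{-1}L_+=h\bar L_--w(z)(\bar L_--L_-/z).\tag{18}$$
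The function $h$ is constant. This follows from (13) if $\beta\neq0$, from the first equation (17) if $\mu\neq0$, and from the second if $\nu\ne0$.

At least one of $X,Z$ is already known to be constant. The corresponding term with $w(z)$ in (18) then vanishes, so the other is constant too. Equations (18) reduce to $\mathcal TZ=hX/\xi$ and $\mathcal T^{-1}X=h\xi Z$.

These relations and (13) give $h^2=1$, unless $X$, $Z$ and $\beta$ all vanish. In that case (17) reads $\nu\xi=h\mu$ and $\mu=h\nu\xi$, and again $h^2=1$. We put $h=\varepsilon=\pm1$.

Finally, the leading term of (6) as $x\to0$ gives
$$T^{-1}X_1T^{-1}X_1=X_1T^{-1}X_1T^{-1}\quad\text{on }W_+\otimes W_+.\tag{19}$$
We have proved the necessity part of the following statement. Sufficiency is proved in section 3.

**Result 1.** *The solutions commuting with $S$ are exactly the matrices*
$$K(x)=\Big(\nu x-\frac\mu x\Big)1_W+\Big(\frac\nu x-\mu x\Big)E_{**}+[x^2]\Big(\frac Xx+xZ+\beta E_{0*}+\varepsilon\beta E_{*0}\Big),\tag{20}$$
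*where $\varepsilon=\pm1$, $(\nu,\mu,\beta)\neq0$, the constant matrix $X\in{\rm End}\,W_+$ satisfies (19), and*
$$X^2+\nu X=\varepsilon\beta^2\,1_{W_+},\qquad Z=\frac\varepsilon\xi\,\mathcal T^{-1}X,\qquad\mu=\varepsilon\Big(\nu\xi+\frac{[q]}\xi\tau(X)\Big).\tag{21}$$

These conditions can be solved completely. After exchanging the tensor factors, (19) is the constant $U_q(gl(n))$ reflection equation. By Mudrov's theorem [13, Theorem 2.2], its solutions are of two types. The first is
$$X=(\alpha_1+\alpha_2)\sum_{i\le p}E_{ii}+\alpha_1\sum_{p<i\le m-p}E_{ii}+\sum_{i\le p}\Big(y_iE_{i\hat\imath}-\frac{\alpha_1\alpha_2}{y_i}E_{\hat\imath i}\Big),\qquad\hat\imath=m+1-i,\tag{22}$$
with $2\le2p\le m\le n$ and non-zero $\alpha_1,\alpha_2,y_i$. The second is
$$X=\alpha\sum_{i\le p}E_{ii}+\sum_{s=1}^ly_sE_{i_sj_s},\qquad0\le p\le n,\quad l\ge0.\tag{23}$$
Here $i_1<\dots<i_l$ and $j_1>\dots>j_l$ are $2l$ distinct indices, and exactly one member of each pair $i_s,j_s$ is at most $p$.

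For $m<n$ the minimal polynomial of (22) is cubic, which (21) forbids. A non-scalar matrix (23) has minimal polynomial $X(X-\alpha)$, so $\beta=0$ and $\nu=-\alpha$. Moreover $\alpha\ne0$, since otherwise $\mu$ would vanish too. For scalar $X$, the first equation (21) merely fixes $\beta^2$. The complete list therefore consists of two series.

**Series I** ($\beta\neq0$). Here $0\le p\le n/2$, the matrix $X$ is (22) with $m=n$, and
$$\begin{gathered}\nu=-\alpha_1-\alpha_2,\qquad\beta^2=-\varepsilon\alpha_1\alpha_2,\qquad\mu=-\varepsilon(\alpha_1q^{2p-n}+\alpha_2q^{n-2p}),\\
Z=-\mu\sum_{i\le p}E_{i'i'}+\varepsilon\alpha_1q^{2p-n}\sum_{p<i\le n-p}E_{i'i'}+\varepsilon\sum_{i\le p}\Big(y_iE_{\hat\imath'i'}-\frac{\alpha_1\alpha_2}{y_i}E_{i'\hat\imath'}\Big).\end{gathered}\tag{24}$$

**Series II** ($\beta=0$). Here $0\le p\le n$, the matrix $X$ is (23) with $\alpha=-1$, and
$$\nu=1,\qquad\mu=\varepsilon q^{n-2p},\qquad Z=-\mu\sum_{i\le p}E_{i'i'}+\varepsilon\sum_sy_s\,q^{n+1-i_s-j_s}E_{j_s'i_s'}.\tag{25}$$

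The free parameters of series I are $\alpha_2/\alpha_1$ and $y_1,\dots,y_p$. The $y_i$ can be rescaled by diagonal gauge transformations, whereas the ratio cannot. For $\nu\ne\mu$ the solutions are regular. The boundary term of the open chain Hamiltonian is then proportional to
$$K'(1)=(\nu+\mu)C+4(X+Z+\beta E_{0*}+\varepsilon\beta E_{*0}).$$

## 3 Pole analysis

So far we have used only some components of (6). We now show that the rest vanish, by studying $\Delta$ as a rational function.

We first prove a general fact. *Suppose that $K$ is rational, $K(-x)=\pm CK(x)C$, $K(x)K(1/x)$ is a non-zero scalar, and (12) holds. Then the poles of the $R$-matrices cancel in $\Delta$.*

- At $x=y$ the residue of $\check R(x/y)$ is scalar, and the residues of the two terms of (6) coincide.
- At $x=1/y$ the residue of $\check R(xy)$ is scalar, and so is $K(1/y)K(y)$.
- At $x=\xi/y$ the residue vanishes by (12).
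- At $x=\xi y$ we have $\bar x=1/y$ and $z=xy$. By (12), both terms give $\chi\,\Omega\Omega^t$ times the scalar $K(1/y)K(y)$.

The four poles with the opposite sign of $x$ cancel too, because (A.2) gives
$$\Delta(-x,y)=\pm C_2\Delta(x,y)C_2,\qquad\Delta(x,-y)=\pm C_1\Delta(x,y)C_1.\tag{26}$$

Now let $K$ be given by (19)–(21). Clearly $K(-x)=-CK(x)C$. Appendix B shows that the second equation (16) follows from (19) and (21). Using $k(1/x)=\kappa(x)$, $xk-\kappa/x=\nu\varphi$ and $k/x-x\kappa=\mu\varphi$, we find block by block that
$$K(x)K(1/x)=k\kappa-\varepsilon\beta^2\varphi^2\not\equiv0.$$

Equations (13), (17) and (18) hold with $h=\varepsilon$. For the second equation (17) one uses $\tau(\mathcal T^{-1}X)=\xi^{-2}\tau(X)$. Since $\mathcal T$ commutes with transposition, these equations also hold for $K^t$. Both relations (12) follow.

Hence $\Delta$ is a Laurent polynomial in $x$, with exponents between $-3$ and $3$. Its extreme coefficients are, up to sign, the commutators of $K_1(y)$ with $\check R(0)X_1\check R(0)$ and with $\check R(\infty)Z_1\check R(\infty)$. Both vanish by Appendix B.

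Next, $K(1)$ is scalar, so $\Delta(1,y)=0$ by the unitarity of $\check R$. At $x=\mathrm i$ we have $K=\mathrm i(\nu+\mu)C$. By (A.2), the products $\check R(\mathrm i/y)C_1\check R(\mathrm iy)$ and $\check R(\mathrm iy)C_1\check R(\mathrm i/y)$ equal the same multiple of $C_2$, so $\Delta(\mathrm i,y)=0$. By (26), $\Delta$ vanishes at all four roots of $x^4=1$. Its exponents lie between $-2$ and $2$, and therefore
$$\Delta(x,y)=\varphi(x)\varphi(y)\,\delta(y)$$
for some rational matrix $\delta$.

Unitarity also gives $\check R(y/x)\Delta(x,y)=-\Delta(y,x)\check R(x/y)$, that is,
$$\check R(y/x)\,\delta(y)=-\delta(x)\,\check R(x/y).\tag{27}$$
Letting $x\to\infty$ yields $\delta(\infty)=-\check R(0)\delta(y)\check R(0)$ for all $y$, so $\delta$ is constant. By (26) it anticommutes with $C_1$ and $C_2$. It can therefore only connect $W\otimes W$ with $v_*\otimes v_*$, and $W\otimes v_*$ with $v_*\otimes W$.

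The residues of (27) at $x/y=\pm\xi$ give $\delta\,(U\pm v_*\otimes v_*)=0$. Those at $y/x=\pm\xi$ give $(U\pm v_*\otimes v_*)^t\delta=0$. So the blocks involving $v_*\otimes v_*$ vanish.

By (4) and (27), the two remaining blocks are opposite to each other. The block from $v_*\otimes W$ to $W\otimes v_*$ consists of entries of $\Delta_{12}$ and of the entry (10). These vanish by (16) and (11). Thus $\Delta=0$, and Result 1 is proved.

We can now compare with earlier work. A solution commutes with all the $H_i$ exactly when $X$ is diagonal, which leaves two cases.

The first is series I with $p=0$. It gives the two families of [4], with their boundary parameter $\xi_-$, for
$$(\varepsilon,\alpha_1,\alpha_2)=(-1,\,\xi,\,-\xi\xi_-^2)\qquad\text{and}\qquad(1,\,-\xi,\,-\xi_-).$$
The diagonal solution found there for all ranks is the point $\xi\xi_-^2=-1$ of the first family.

The second is series II with $l=0$:
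$$K(x)/\kappa={\rm diag}\big(x^{-2}1_p,\;g\,1_{2n+1-2p},\;x^21_p\big)\oplus1,\qquad g=\frac{x^2-\varepsilon q^{n-2p}}{1-\varepsilon q^{n-2p}x^2}.\tag{28}$$
With $x=e^u$ and $q=e^{2\eta}$ these are the matrices of [7], whose labels 0 and 1 correspond to $\varepsilon=-1$ and $\varepsilon=1$. So *they solve (1) for every $n$, and together with the families of [4] they exhaust the solutions that conserve all $n$ charges.*

The argument of [7] for the $U_q(B_{n-p})\otimes U_q(B_p)$ invariance of the associated transfer matrix rests on one more conjectured identity. Let $d=H_1+\dots+H_p$. The identity says that the limits of $x^{d_1}R(x)x^{-d_1}$ at $x=0$ and $x=\infty$ commute with $(y^dK(y)y^d)_2$.

This follows from (A.1). Let $V'$ be spanned by $v_*$ and the $v_i,v_{i'}$ with $i\le p$, and let $V''$ be spanned by the other basis vectors. By (28), $y^dK(y)y^d$ is scalar on $V'$ and on $V''$. If $a$ and $b$ belong to different subspaces, conjugation by $x^{d_1}$ cancels the factor $x^{s_{ab}}$ in both sums of (A.1). What remains is a constant times $w(x)$ or $w(\xi/x)$, which tends to zero. Both limits therefore preserve $V'$ and $V''$ in each factor, and the identity holds for all $n$ and $p$. The case $p=n$, $\varepsilon=-1$ is the boundary singled out in [4] and studied in [6].

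## 4 The $Z_2$ invariant $K$-matrices

We now drop charge conservation and ask only that $K$ commute with $C$. We may normalize it as $K=r\oplus1$, with $r(x)\in{\rm End}\,W$.

In the sector (4) we can use (9) with $D=1$, $K^c=r$ and $K^0=1$. This gives $r\tilde r=\tilde rr$ and $\langle r,1\rangle=0$, and the fourth block is then $-\Delta_{12}$.

Let $F,G$ be the functions (7) for $f=r$, $g=1$. They satisfy $F/x-xG=1$. Fix a generic $y_0$ and put $B=F(y_0)$ and $A=G(y_0)$. These matrices commute, and $B-y_0^2A=y_0$ is invertible. The equation $FA=BG$ then gives
$$r=\frac{x^2B-A}{B-x^2A},\qquad F=\frac{xB}{B-x^2A},\qquad G=\frac{xA}{B-x^2A}.\tag{29}$$
Conversely, (29) solves this sector for any commuting pair with $\det(B-x^2A)\not\equiv0$, and $r(x)r(1/x)=1$. Isaev and Ogievetsky [16] constructed solutions of this shape for the Hecke and ordinary BWM algebras. Here the extra state $v_*$ forces the shape.

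For the sector (5), relation (A.3) gives
$$[\xi/x]\check R_W(x)=\tfrac\xi xT^{-1}-\tfrac x\xi T-[\xi]w(x),\qquad[\xi/x]\sigma(x)=[\xi/x]-[\xi]w(x).$$
The diagonal entry of $\Delta$ on $v_*\otimes v_*$ vanishes identically. The rest of that column is proportional to $(\tilde r\,\mathcal E(y)-\mathcal E(1/y))_1U$, where
$$\mathcal E(y)_1U=[\xi/(xy)]\,\check R_W(xy)r_1U+[\xi y/x]\,\sigma(x/y)U.$$
Since $\mathcal T1=\xi^2$, we have
$$\mathcal E(y)=\varphi\Big(\frac\xi y\mathcal T^{-1}G-\frac y\xi\mathcal TF\Big)-[\xi]\big(w(xy)r+w(x/y)\big).$$
The last term contributes a multiple of $\langle r,1\rangle=0$ to the column. The first contributes $\varphi\tilde\varphi\,(\xi\tilde G\,\mathcal T^{-1}G-\xi^{-1}\tilde F\,\mathcal TF)$. The corresponding row is obtained by transposing $K$. So the column and the row vanish exactly when
$$B\,\mathcal TF=\xi^2A\,\mathcal T^{-1}G,\qquad(\mathcal TF)B=\xi^2(\mathcal T^{-1}G)A.\tag{30}$$

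Assume (30). The same column and row then vanish in the residue of $\Delta$ at $y=\bar x$. This is precisely (12), because $\bar K_1\Omega$ and $\Omega^t\bar K_1$ both have component 1 along $v_*\otimes v_*$. By section 3, the poles of the $R$-matrices cancel in $\Delta$.

Multiply the $W\otimes W$ block of $\Delta$ on both sides by $(B-y^2A)_1$. The result is
$$(B-y^2A)_1\,\Gamma(y)\,(y^2B-A)_1-(y^2B-A)_1\,\Gamma(1/y)\,(B-y^2A)_1,$$
where
$$\Gamma(y)=\check R_W(x/y)\,r_1\,\check R_W(xy)+w(\xi y/x)\,w(\xi/(xy))\,UU^t.$$
The function $\Gamma$ is even, with $\Gamma(0)=Tr_1T^{-1}$ and $\Gamma(\infty)=T^{-1}r_1T$. The expression is therefore a polynomial in $y$ of degree at most four, and it vanishes at $y^4=1$. It equals $1-y^4$ times its value at $y=0$, so it vanishes exactly when
$$B_1Tr_1T^{-1}A_1=A_1T^{-1}r_1TB_1.\tag{31}$$

The other two involutions need little further work. By section 2, a solution commuting with $CC'$ either conserves $S$ and has $\beta\ne0$, or has diagonal $K^0$ and so commutes with $C$.

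For $C'$ we use a form of the duality observed in [7]. Let $\pi$ exchange $v_0\leftrightarrow v_*$ and $v_i\leftrightarrow v_{(n+1-i)'}$, and let $S(a)$ be the charge of $v_a$. In (A.1) we have $s_{\pi a,\pi b}=s_{ab}+S(a)-S(b)$ and $\rho_{\pi a}=\rho_a+nS(a)$. Hence
$$(\pi\otimes\pi)R(x)(\pi\otimes\pi)=x^{S_1}R(x)x^{-S_1}.$$
Since $R$ conserves $S_1+S_2$, the involution $K\mapsto\pi x^SKx^S\pi$ maps solutions to solutions. It exchanges the roles of $C$ and $C'$.

**Result 2.** *The solutions commuting with $C$ are exactly the matrices $r\oplus1$, with $r$ given by (29), where $A$ and $B$ are commuting constant matrices with $\det(B-x^2A)\not\equiv0$ that satisfy (30) and (31) for all $x$. The solutions commuting with $C'$ are their images under $K\mapsto\pi x^SKx^S\pi$. A solution commuting with $CC'$ either commutes with $C$ or belongs to series I.*

To obtain explicit examples, fix $0\le p\le n$. Call the first $p$ and the last $p$ labels of $W$ *outer*, and the others *inner*. The inner labels span the space $W$ of rank $n-p$, with its own $T$, $U$ and $\mathcal T$. Suppose that a matrix $Y$ on that space satisfies
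$$T^{-1}Y_1T^{-1}Y_1=Y_1T^{-1}Y_1T^{-1},\qquad Y\,\mathcal T^{-1}Y=q^{-2p}.\tag{32}$$
Then $Y^t$ satisfies the same equations. We claim that
$$K(x)={\rm diag}\Big(x^{-2}1_p,\;\frac{x^2-Y}{1-x^2Y},\;x^21_p\Big)\oplus1\tag{33}$$
is a solution. It corresponds to $A={\rm diag}(1,Y,0)$ and $B={\rm diag}(0,1,1)$.

By (3) and (A.4), $Tr_1T^{-1}$ never raises the label of the first factor, and $T^{-1}r_1T$ never lowers it. So both sides of (31) vanish unless that label is inner both before and after. The intermediate label of the second factor lies between these two, so it is inner as well. If the incoming second label is outer, $T^{\pm1}$ then act as permutations, and both sides equal $Y\otimes r$. If it is inner, (31) says that $r_1$ commutes with $T^{-1}Y_1T^{-1}$ in rank $n-p$. This follows from (32).

By (A.5), the outer blocks drop out of (30). With $M=(1-x^2Y)^{-1}$, the first equation (30) becomes $TM_1U=\xi^2Y_1T^{-1}Y_1M_1U$ in rank $n-p$. This holds because
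$$Y_1T^{-1}Y_1M_1U=TM_1\,T^{-1}Y_1T^{-1}Y_1U=q^{-2p}q^{-2(n-p)}\,TM_1U.$$
The second equation is the same statement for $Y^t$. This proves the claim.

Algethami and Mudrov [17, section 3.2] give constant solutions of the orthogonal reflection equation, normalized so that $Y\mathcal T^{-1}Y=q^{-2(n-p)}$. After rescaling, their matrices satisfy (32) and read
$$Y=\varepsilon q^{n-p-l}\Big((1-\omega)\sum_{p<i\le l}E_{ii}+\sum_{l<a<l'}E_{aa}+\sum_{p<i\le l}\big(y_iE_{ii'}+\omega y_i^{-1}E_{i'i}\big)\Big),\qquad\omega=q^{2l-2n-1}.\tag{34}$$
Here $0\le p\le l\le n$ and $y_i\neq0$. For $l=0$ the middle sum runs over all labels of $W$. For $l=p$ we recover (28). For every pair $p<l$ we obtain a solution that breaks the charges $H_{p+1},\dots,H_l$ and keeps the others.

## 5 Concluding Remarks

We have found all $D^2_{n+1}$ reflection matrices that conserve the total charge. They are given by (20), with the data (24) or (25). The solutions of [4] and [7] are the members with diagonal $X$. Under a single $Z_2$ symmetry we have determined the spectral dependence and given necessary and sufficient algebraic conditions.

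Two classification problems remain open. We have not listed all pairs $A,B$ satisfying (30) and (31). We have also not treated solutions that break $C$, $C'$ and $CC'$ together, such as the full matrices of [5].

Series I and the family (33), (34) resemble the untwisted solutions of [9]. We expect that they come from quantum symmetric pairs in the sense of [10], but we have not proved this. It would also be of interest to solve the chains of series I by the Bethe ansatz, since they keep a continuous boundary coupling for every $p$.

## Appendix A: $R$-matrix properties and crossing relations

Let $e_1,\dots,e_{2n+2}$ be the basis of [3]. We set
$$v_i=e_i,\qquad v_{i'}=e_{2n+3-i},\qquad v_0=\frac{e_{n+1}+e_{n+2}}{\sqrt2},\qquad v_*=\mathrm i\,\frac{e_{n+1}-e_{n+2}}{\sqrt2},$$
together with $*'=*$ and $\rho_*=0$. Jimbo's matrix divided by $q(x^2-1)(x^2-\xi^2)$ then becomes
$$R(x)=1-w(x)\sum_{a,b}c_{ab}(x)E_{ab}\otimes E_{ba}-w(\xi/x)\sum_{a,b}q^{\rho_a-\rho_b}c_{ba}(\xi/x)E_{ab}\otimes E_{a'b'}.\tag{A.1}$$
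For $a\neq b$ we have $c_{ab}(x)=x^{s_{ab}}$, where $s_{ab}$ is $1$ for $a>b$, $-1$ for $a<b$, and $0$ if one label is $*$. The coefficient $c_{aa}(x)$ is $(x+q/x)/(1+q)$ for charged $a$, and $(x+1/x)/2$ for neutral $a$.

The change of basis affects only the weights that involve central states. In the notation of [3]:

- The exchange factors $\frac12(1\pm x)$ and $\frac12x(x\pm1)$ combine into their sums $1,x^2$ for $v_0$, and their differences $x,x$ for $v_*$.
- The pair creation weights become $\frac12(b^+_a+b^-_a)$ for $v_0$ and $\frac12(b^+_a-b^-_a)$ for $v_*$.
- After normalization, $c^\pm+d^\pm$ equals $\sigma(x)\mp w(\xi/x)$, and $c^\pm-d^\pm$ equals $1\pm w(x)$.

Using $xw(x)=w(x)/x+[q]$ in (A.1) gives (3)–(5).

The matrix $\check R$ is symmetric, and its only poles are simple ones at $\pm1$ and $\pm\xi$. It satisfies unitarity [3] and, by inspection, a parity relation:
$$\check R(x)\check R(1/x)=1-w(x)^2,\qquad\check R(-x)=C_1\check R(x)C_2=C_2\check R(x)C_1.\tag{A.2}$$
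If $T$ is extended to act as $P$ whenever one factor is $v_*$, then $\check R(\infty)=T$ and $\check R(0)=T^{-1}$.

On $W\otimes W$, the matrix $PT^{-1}P$ is the standard braid matrix of $U_q(so(2n+1))$ [18]. So $T$ satisfies the braid relation and the BWM relations
$$T^{-1}=T+[q](1-UU^t),\qquad TU=\xi^2U,\qquad T_{12}^{\pm1}T_{23}^{\pm1}(U\otimes v)=v\otimes U.\tag{A.3}$$
Explicitly,
$$T^{-1}(v_a\otimes v_b)=q^{\delta_{ab}-\delta_{ab'}}v_b\otimes v_a+[q]\,\theta(a>b)\,v_a\otimes v_b-[q]\,\delta_{ab'}\sum_{c<a}q^{\rho_c-\rho_a}v_{c'}\otimes v_c.\tag{A.4}$$
It follows that $\mathcal T^{-1}M=\mathcal TM+[q]M-[q]\tau(M)$, and
$$(\mathcal T^{\pm1}M)_{ab}=q^{\rho_a+\rho_b\pm(\delta_{ab}-\delta_{ab'})}M_{b'a'}\mp[q]\,\theta(a\lessgtr b')M_{ab}\pm[q]\,\delta_{ab}\sum_{c\lessgtr a'}q^{-2\rho_c}M_{cc}.\tag{A.5}$$
Thus $\mathcal T$ commutes with transposition, maps ${\rm End}\,W_-$ onto ${\rm End}\,W_+$, and sends $1_{W_-}$ to $1_{W_+}$.

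We now derive (17) and (18). Put $w=w(z)$ and $w'=w(\xi/z)=[q]/\bar\varphi$. The block of $K$ from $W$ to $W$ is $K_W=k+\varphi L$, with $L=L_++L_-$. The components of the first relation (12) along $v_*\otimes v_*$ and in $W\otimes W$ are
$$\sigma(z)\kappa-w'\tau(K_W)=\chi\bar\kappa,\qquad\mathcal TK_W-\frac wzK_W-w'\big(\bar x^2\tau(K_W)+\kappa\big)=\chi\bar K_W.\tag{A.6}$$
In the first equation we use
$$\bar\varphi\,\sigma(z)=\bar\varphi-[\xi]w,\qquad[q]\tau(1)=[q]+[\xi^2],\qquad\varphi\bar\kappa-[\xi]\kappa=[z]k,\qquad\bar\varphi\kappa-[\xi^2]k=\varphi\Big(\frac{\mu x}{\xi^2}-\frac{\nu\xi^2}x\Big).$$
It becomes
$$[q]\,\tau(L)=\mu x/\xi^2-\nu\xi^2/x-h\bar\kappa.\tag{A.7}$$

Next we subtract $\bar x^2$ times the first equation (A.6) from the second. Using $w'+\bar x^2\sigma(z)=\bar x^2-\xi w$, $x^2k-\kappa=\nu x\varphi$ and $k-x^2\kappa=\mu x\varphi$, we get
$$\mathcal TL+\nu\xi^2/x-h(\mu\bar x+\bar L)+w(\bar L-L/z)=0.\tag{A.8}$$
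Here $\mathcal TL=\mathcal TL_-+\mathcal T^{-1}L_+-[q]L_++[q]\tau(L_+)$. The $00$ entry of (A.8) is the first equation (17), and (A.7) then gives the second. The blocks of (A.8) on $W_+$ and $W_-$ are (18).

## Appendix B: Relations for the constant matrices

We assume (19) and (21), and extend $X$ and $Z$ by zero. We show that $T^{-1}X_1T^{-1}$ and $TZ_1T$ commute with $K_1(y)$, and that $Z$ satisfies (16).

We need the following fact on $W\otimes W$. *Let $\Theta$ be $T$ or $T^{-1}$. If $Q_1$ commutes with $J=\Theta M_1\Theta$, then so does $Q'_1$, where $Q'=\mathcal T^{-1}Q$.*

To prove it, put $J'=\Theta_{23}J_{12}\Theta_{23}$ on $W^{\otimes3}$. This operator commutes with $Q_1$ by assumption, and with $T_{12}$ by the braid relation. By (A.3), $J'(U\otimes v)=U\otimes Mv$. Since $Q'_1U=T^{-1}Q_1U$, we obtain
$$J'Q'_1(U\otimes v)=Q'_1(U\otimes Mv)=Q'_1J'(U\otimes v).$$
So $JQ'_1-Q'_1J$ annihilates $\Theta_{23}(U\otimes v)=\Theta_{12}^{-1}(v\otimes U)$ for every $v$. It acts only on the first two factors and $U$ is non-degenerate, so it is zero.

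Consider $T^{-1}X_1T^{-1}$. In (A.4) the first outgoing label is never smaller than the second incoming one. Since $T$ is symmetric, this operator vanishes unless the second factor lies in $W_+$ both before and after. It therefore conserves the charge of the first factor.

On $N\otimes W_+$ it equals $X_2$, so it commutes with every matrix supported on $N$ in the first factor. It commutes with $X_1$ by (19), and then with $Z_1$ by the fact above. Hence it commutes with $K_1(y)$.

Commutation with $Z_1$ can be written on $W\otimes W$ as $X_1T^{-1}Z_1T=TZ_1T^{-1}X_1$. We substitute (A.3) for $T^{-1}$ and use $XZ=ZX=0$. The terms containing $UU^t$ agree on the two sides, because $TZ_1U=\varepsilon\xi^{-1}X_1U$ and $U^tZ_1T=\varepsilon\xi^{-1}U^tX_1$. What remains says that $TZ_1T$ commutes with $X_1$. By the fact above, it commutes with $Z_1$ too.

As before, $TZ_1T$ vanishes unless the second factor lies in $W_-$, and it equals $Z_2$ on $N\otimes W_-$. So it also commutes with $K_1(y)$.

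Finally, $T^{-1}U=\xi^{-2}U$ gives
$$Z_1^2U=\varepsilon\xi\,Z_1T^{-1}X_1T^{-1}U=\varepsilon\xi\,T^{-1}X_1T^{-1}Z_1U,$$
which means $Z^2=\varepsilon\xi\,\mathcal T^{-1}(X\,\mathcal T^{-1}Z)$. By (21),
$$\mathcal T^{-1}Z=\varepsilon X/\xi+[q]Z-[q]\tau(Z),\qquad[q]\tau(Z)=\mu/\xi^2-\varepsilon\nu/\xi.$$
Therefore
$$Z^2=\mathcal T^{-1}\big(X^2+\nu X-\varepsilon\mu X/\xi\big)=\varepsilon\beta^2\,1_{W_-}-\mu Z,$$
which is the second equation (16).

## References

[1] E.K. Sklyanin, J. Phys. A 21 (1988) 2375.

[2] L. Mezincescu and R.I. Nepomechie, J. Phys. A 24 (1991) L17.

[3] M. Jimbo, Commun. Math. Phys. 102 (1986) 537.

[4] M.J. Martins and X.-W. Guan, Nucl. Phys. B 583 (2000) 721, arXiv:nlin/0002050.

[5] A. Lima-Santos, arXiv:nlin/0104062; R. Malara and A. Lima-Santos, arXiv:nlin/0412058; R.S. Vieira and A. Lima-Santos, arXiv:1210.8449.

[6] R.I. Nepomechie, R.A. Pimenta and A.L. Retore, arXiv:1707.09260.

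[7] R.I. Nepomechie and R.A. Pimenta, arXiv:1805.10144.

[8] H. Frahm, S. Gehrmann, R.I. Nepomechie and A.L. Retore, arXiv:2509.00610.

[9] V. Regelskis and B. Vlaar, arXiv:1602.08471.

[10] A. Appel and B. Vlaar, arXiv:2203.16503.

[11] V. Regelskis and B. Vlaar, arXiv:1803.06491.

[12] U. Grimm, arXiv:hep-th/9402076.

[13] A. Mudrov, arXiv:math/0204296.

[14] H.J. de Vega and A. González-Ruiz, J. Phys. A 26 (1993) L519.

[15] S. Ghoshal and A.B. Zamolodchikov, Int. J. Mod. Phys. A 9 (1994) 3841.

[16] A.P. Isaev and O.V. Ogievetsky, arXiv:math-ph/0510078.

[17] D. Algethami and A. Mudrov, arXiv:2305.05063.

[18] N.Yu. Reshetikhin, L.A. Takhtajan and L.D. Faddeev, Leningrad Math. J. 1 (1990) 193.
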